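\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}
\title{The law of front interaction for localized patterns and holes in the subcritical Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motion of any number of fronts between rolls and the homogeneous state is derived rigorously from the cubic-quintic Swift-Hohenberg equation near onset. The positions of the fronts and the phases of the rolls follow the gradient flow of an explicit energy, with an error small enough to resolve the exponentially weak pinning force. This gives the speed of depinned localized patterns, and the existence, bifurcation diagram and number of unstable modes of holes. Holes are not the mirror image of localized patterns: their interaction has twice the range, and its sign is set by the phase of the rolls.
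\end{abstract}

\end{frontmatter}

A system driven out of equilibrium can sustain a periodic pattern and a homogeneous state at the same parameter values \cite{Cross}. A front between the two locks to the pattern over an interval of parameters \cite{Pomeau,Bensimon}, and two such fronts enclose a localized pattern or a hole. The bifurcations of these states were first explained geometrically \cite{Woods,Coullet}. Clerc and Falcon \cite{CF} recovered them from a formal equation of motion for the distance between two fronts, made of a constant, an exponential and an oscillating force. The size of the oscillating force was later obtained by formal asymptotics beyond all orders \cite{KC,Dean,Villar} and estimated with a trial function \cite{Susanto}. The rigorous theory concerns steady states. Their bifurcations and stability follow from hypotheses on the fronts \cite{Beck,Isolas,Makrides}, and the hypotheses for existence have been verified by computer in particular cases \cite{vdB}. To our knowledge, no equation of motion for these fronts has been proved.

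Our purpose is to prove such an equation for any number of fronts, with no hypothesis left to verify (Theorem 1), and to extend its stationary part to a hole in an infinite pattern (Theorem 2). The result corrects the law of \cite{CF}, both for localized patterns and for holes. We follow the slow-motion strategy of \cite{CP,FH}, which meets two obstacles here. The pinning force is smaller than every term of the envelope expansion, and a long pattern has slow phase modes that nearly close the spectral gap. We remove the first with an envelope equation filtered in frequency, whose residual is much larger than the pinning force but has a negligible square. We remove the second by cutting the pattern into cells and factoring out the phase in each.

We write the model of \cite{CF}, with the critical wavenumber scaled to one, as
\begin{equation}
\partial_tu=-F(u),\quad F(u)=(1+\partial_x^2)^2u+g(u),\quad g(u)=\mu u-\nu u^3+u^5,
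\label{SH}
\end{equation}
where $\nu>0$ is small. This is the gradient flow of $E=\int\cE(u)\,dx$, where $\cE=z^2/2+\mu u^2/2-\nu u^4/4+u^6/6$ and $z=u''+u$. With $b(u,v)=zv'-z'v$,
\begin{equation}
d\cE(u)v=F(u)v+\partial_xb(u,v).
\label{var}
\end{equation}
Hence $H=b(u,u')-\cE(u)$ is constant along a steady state, and $\Omega(u,v)=b(u,v)-b(v,u)$ is constant for two solutions of a linearized steady equation. Put
\[
\eta=\sqrt{\tfrac{27}{640}}\,\nu,\qquad r^2=\tfrac9{40}\nu,\qquad h=\frac{\pi}{2\eta},\qquad R(y)=\frac r{\sqrt{1+e^{-2\eta y}}}.
\]
The classical front $R$ solves $4R''=4\eta^2R-3\nu R^3+10R^5$ and is singular at $y=\pm ih$.

Let $e(\mu,k)$ be the mean energy of an even roll $P(kx)$ with odd harmonics. The Maxwell point is defined by $e=\partial_ke=0$. Write the first harmonic as $\sqrt\nu A$, and scale the others by $\nu^{5/2}$, $\mu$ by $\nu^2$ and $k-1$ by $\nu^4$. At $\nu=0$ the conditions say that $A$ is a double zero of $(\mu/\nu^2)A^2-\frac32A^4+\frac{10}3A^6$, and they give the other unknowns explicitly. The implicit function theorem yields
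\[
\mu_M=4\eta^2(1+O(\nu^2)),\qquad k=1+O(\nu^4),\qquad P=2r\cos\theta+O(\nu^2r),
\]
with $\partial_k^2e\sim8r^2$ and $\partial_kP=O(r)$. Here $\sim$ and $o(1)$ refer to $\nu\to0$, and $f=\sum f_ne^{in\theta}$ is measured by $\sum e^{|n|}|f_n|$. From now on $k$ and $P$ belong to the Maxwell point.

At $\mu_M$ the spatial exponents of $u=0$ are $\pm\lambda$ and $\pm\bar\lambda$, where
\[
\lambda=\kappa+i\omega,\qquad1+\lambda^2=i\sqrt{\mu_M},\qquad\kappa\sim\eta,\qquad\omega=\sqrt{1+\kappa^2}.
\]
The Floquet problem of $P$ with exponent $-\sigma=O(\eta)$ reduces on the first harmonics to the matrix $\operatorname{diag}(16\eta^2-4\sigma^2,-4\sigma^2)+O(\eta^3)$. So the equation linearized at $P$ has the solutions
\begin{equation}
e^{-\sigma x}Y(kx),\quad e^{\sigma x}Y(-kx),\quad P_\theta,\quad xP_\theta+\partial_kP,\qquad\sigma\sim2\eta,
\label{floq}
\end{equation}
where $Y=\cos\theta+O(\nu)$ has higher harmonics $O(\nu^2)$. The form $\Omega$ is $\sim-4\sigma$ on the first pair, has modulus $\sim8r^2$ on the second, and vanishes between the pairs.

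Let $\Lambda\ge1/\nu$ be a number that will bound the distances between fronts. We write $f\lesssim\epsilon$ for $|f|\le\Lambda^C\epsilon$, with $C$ independent of $\nu$ and $\Lambda$. Two facts are used repeatedly. First, a function analytic in $|\im y|\le h-K$, with $L^1$ norms $\lesssim1$ on horizontal lines, has a Fourier transform $\lesssim e^{-(h-K)|s|}$. Second, if $f\lesssim\epsilon$ with $\epsilon\ge e^{-3h}$, and $f\lesssim e^{-c\eta|y|}$, then also $\int(1+|y|)|f|\lesssim\epsilon$.

\medskip
We describe one front by the ansatz
\[
U_\varphi(y)=V(y,ky-\varphi),\qquad V(y,\theta)=\sum_{n\ \mathrm{odd}}V_n(y)e^{in\theta}.
\]
Its residual at $\mu=\mu_M$ is $\cR=(1+D^2)^2V+g(V)$, where $D=\partial_y+k\partial_\theta$. In the strip $|\im y|<h-K$ define
\begin{gather*}
\delta=\min(|y-ih|,|y+ih|,1/\eta),\qquad w=\min(e^{\eta\re y/2},e^{-3\eta\re y/2}),\\
|f|_a=\sup\delta^a|f|/w,\qquad[f]_a=|f|_a+|\partial_yf|_{a+1}.
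\end{gather*}
Note that $\delta\ge K$, $\nu\le C/\delta$ and $|R|\le C\delta^{-1/2}$.

\medskip\noindent\textbf{Lemma 1.} \textit{Fix $K$ large. For small $\nu$ there is a function
\begin{equation}
V=\frac RrP+2f_+\cos\theta-2f_-\sin\theta+Z,\quad[f_+]_2+[f_-]_{5/4}+[Z]_{9/4}\le CK^{-1/4},
\label{V}
\end{equation}
analytic in the strip and real for real $y$, where $f_\pm=f_\pm(y)$ and $Z$ has only harmonics $|n|\ge3$. For real $y$, $\cR$ and each of its derivatives are $\lesssim e^{-3h/2}$.}

\medskip\noindent\textit{Proof.} Let $s=-i\partial_y$. On the $n$th harmonic, $(1+D^2)^2$ has the symbol $(1-(nk+s)^2)^2$. Write it as $e_n/m_n$, with $e_{\pm1}=4(s\pm(k-1))^2$ and $e_n=1$ otherwise. Thus $m_{\pm1}=4(s\pm(k+1))^{-2}$, and all poles of the $m_n$ have $|s|\ge2-o(1)$. Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to $1$ for $|s|\le8/5$ and to $0$ for $|s|\ge9/5$.

To preserve exponential decay, multiply the convolution kernel of $\chi m_n$ by $(4\pi l)^{-1/2}\int_{-l}^le^{-(y-x)^2/4l}dx$, where $l=C_1h$. The symbol becomes
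\[
\int(\chi m_n)(s-s')\,\frac{\sin ls'}{\pi s'}\,e^{-ls'^2}ds'.
\]
For $|s|\le3/2$, split the sine into exponentials and deform $[-\frac1{10},\frac1{10}]$ into the broken lines through $\pm i/20$. The residue at zero shows that the symbol is $m_n(s)(1+O(e^{-cl}))$. Fix $C_1$ so that $cl\ge2h$, and rescale the kernel so that its symbol equals $m_n(0)$ at $s=0$. Call the resulting operator $T_n$. Its kernel is bounded by $C_jn^{-4}(1+|y|)^{-j}e^{-2\eta|y|}$ for every $j$. Acting along horizontal lines, $T_n$ is therefore bounded in our norms, uniformly in $K$ and $\nu$. Our envelope equation is
\begin{equation}
e_nV_n+T_n\,g(V)_n=c_nR',\qquad c_{-1}=\bar c_1,\qquad c_n=0\quad(|n|\ge3).
\label{env}
\end{equation}

The sum and the difference of the equations $n=\pm1$ have the principal parts $L_\pm f_\pm$, where $L_\pm=-4\partial_y^2+q_\pm$ and
\[
q_+=4\eta^2-9\nu R^2+50R^4,\qquad q_-=4\eta^2-3\nu R^2+10R^4.
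\]
These operators annihilate the zero-free functions $R_+=R'$ and $R_-=R$. Given $p_0$, choose $c$ so that $\int_{\mathbb R}(p_0+cR')R_\pm=0$. Then $L_\pm f=p_0+cR'$ is solved by
\begin{equation}
f=-\frac{R_\pm}4\int_{y_\pm}^yR_\pm^{-2}(y')\int_{-\infty}^{y'}(p_0+cR')R_\pm,\qquad y_+=0,\quad y_-=+\infty.
\label{inv}
\end{equation}
We have $[f]_a\le C|p_0|_{a+2}$ and $|c|\le C\eta^{a+1/2}|p_0|_{a+2}$, with $a=2$ for $L_+$ and $a=5/4$ for $L_-$. Where $\delta=1/\eta$ this follows by scaling, because $R_+$ and $R_-$ behave like $e^{\eta y}$ on the left, and like $e^{-2\eta y}$ and $1$ on the right. Near $\pm ih$ one integrates along rays towards the singularity. There $|R_\pm|$ is comparable to $\delta^{-j}$, with $j=3/2$ and $j=1/2$ respectively. The inner integral is $O(\delta^{-a-1-j})$, and the outer one is $O(\delta^{j-a})$ because $a>j$.

Now insert (\ref{V}) in (\ref{env}). At $f_\pm=Z=0$ the defect tends to zero at both ends, since $0$ and $P$ are exact solutions. Taylor's formula gives $T_{\pm1}=1\pm i\partial_y+O(\partial_y^2)+O(\nu^4)$. The defects of the equations for $f_+$, $f_-$ and $Z$ are therefore
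\[
O(\delta^{-9/2}w),\qquad O(\delta^{-7/2}w),\qquad O(\delta^{-5/2}w),
\]
and a derivative of the last gains a factor $\delta^{-1}$. Each is $O(K^{-1/4})$ in the required norm.

Let the unknowns have norm $\epsilon\le1$. In the equations $n=\pm1$, the linear terms not included in $L_\pm$ come from $g'(V)Z$, from $T_{\pm1}-1$, and from the corrections to $P$, $k$ and $\mu_M$. They are $O(\epsilon\delta^{-17/4}w)$. The nonlinear terms are $O(\epsilon^2\delta^{-4}w)$, because $g''(V)=O(\delta^{-3/2})$. In the equation for $Z$, the contribution of the unknowns to $g(V)$ has $[\,\cdot\,]_{13/4}\le C\epsilon$. The same bounds hold for differences. Thus (\ref{env}) is a fixed point problem with Lipschitz constant $C(K^{-1/4}+\epsilon)$, which proves (\ref{V}).

By (\ref{env}), $\cR_n=(1-T_n/m_n)g(V)_n+c_nm_n^{-1}R'$. The symbol $1-T_n/m_n$ is $\lesssim1$, and it is $O(e^{-2h})$ for $|s|\le3/2$. The Fourier bound for $\partial_yg(V)$ shows that all $y$-derivatives of the first term are $\lesssim e^{-3h/2}$. So is the term itself, since it decays exponentially. Finally, (\ref{var}) and $e=\partial_ke=0$ give $\iint\cR V_y=\iint\cR V_\theta=0$. In these identities $\re c_1$ and $\im c_1$ appear with the matrix $\operatorname{diag}(2\int R'^2,r^2)$, up to a relative error $o(1)$ in each row. Hence $c_1\lesssim e^{-3h/2}$. $\square$

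\medskip
The fronts interact through their tails. There are constants $A_0\sim2r$ and $A_1\sim r$, independent of $\varphi$, such that, with three derivatives and up to terms $\lesssim e^{-3h/2}$,
\begin{equation}
\begin{aligned}
U_\varphi&=\re(A_0e^{\lambda y-i\varphi})+O(re^{3\eta y/2}),&&y\le0,\\
U_\varphi&=P(ky-\varphi)-A_1e^{-\sigma y}Y(ky-\varphi)+O(re^{-3\eta y}),&&y\ge0.
\end{aligned}
\label{tails}
\end{equation}
For the first line, write $U_\varphi$ as the convolution of $\nu U_\varphi^3-U_\varphi^5+\cR$ with the Green function $\re(ce^{-\lambda|y|})$ of $(1+\partial^2)^2+\mu_M$, where $c=O(1/\eta)$. The coefficient of $e^{\lambda y}$ is
\[
c\sum_ne^{-in\varphi}\int e^{(ink-\lambda)x}(\nu V^3-V^5)_n\,dx.
\]
By the Fourier bound, the terms $n\ne1$ are $\lesssim e^{-2h}$.

For the second line, apply the operator linearized at $P$ to $\tau=(R/r)^8(V-P)$. The result is $f+(R/r)^8\cR$, where $f$ is analytic, is $\lesssim e^{-3\eta|\re y|}$ for $|\im y|\le h-K-1$, and is $O(\eta^2re^{-3\eta|y|})$ on the real axis. Use variation of constants in the basis (\ref{floq}), integrating the coefficient of the decaying solution from $-\infty$ and the other three from $+\infty$. The Cauchy kernel is $O(\eta^{-1}e^{\sigma|x-y|})$, which gives the stated remainder. The leading coefficient is a multiple of $\int e^{\sigma x}Y(\varphi-kx)f(x,kx-\varphi)dx$, whose nonzero harmonics in $\varphi$ are $\lesssim e^{-2h}$. The values of $A_0$ and $A_1$ follow by comparing (\ref{tails}) with (\ref{V}) at large fixed $\eta|y|$.

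We turn to the energy of one front for $\mu$ near $\mu_M$. Write $\cE(P)=p+k\Pi'(\theta)$, with $\Pi$ odd and periodic. The constant
\[
p=\tfrac12\langle P^2\rangle(\mu-\mu_M)\sim r^2(\mu-\mu_M)
\]
acts as a pressure. Define
\[
\Phi(\varphi)=\lim_{y\to\infty}\Big[\int_{-\infty}^y\cE(U_\varphi)-py-\Pi(ky-\varphi)\Big].
\]
The order of magnitude in the next lemma is the one predicted in \cite{Dean,Susanto}. Borel transformation near the singularity is a classical method \cite{PRG}, and a sign argument for the resulting constant was used for the H\'enon map in \cite{GS}.

\medskip\noindent\textbf{Lemma 2.} \textit{There is $C_*>0$ such that, after a bounded shift of $y$ in $V$,
\begin{equation}
\Phi(\varphi)=\mathrm{const}-\beta\cos2\varphi,\qquad\beta\sim2\pi C_*e^{-\pi/\eta},
\label{pin}
\end{equation}
up to an error $\lesssim e^{-2h}(e^{-2h}+|\mu-\mu_M|)$.}

\medskip\noindent\textit{Proof.} Displacing the envelope over fixed rolls gives
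\[
k\Phi'(\varphi)+p=\sum_{n\ \mathrm{even}}e^{-in\varphi}\int\big((\cR+(\mu-\mu_M)V)V_y\big)_ne^{inky}dy.
\]
By the Fourier bound, the only nonzero harmonics that exceed the stated error are $I=\int(\cR V_y)_2e^{2iky}dy$ and its conjugate.

Put $y=ih-i\zeta$. By (\ref{V}), along a subsequence $\nu\to0$ the function $e^{-i\pi/4}V$ converges locally uniformly in $\re\zeta>K$ to
\[
\Psi=2(3/10)^{1/4}\zeta^{-1/2}\cos\theta+O(|\zeta|^{-5/4}).
\]
The limit obeys the bounds (\ref{V}) with $\delta=|\zeta|$ and $w=1$, and $e^{i\pi/4}\Psi$ solves (\ref{env}) with $k=1$, $T_n=\chi m_n$, $g(V)=V^5$ and $c_n=0$. This problem has only one such solution. Indeed $L_\pm$ become $4\partial_\zeta^2-15\zeta^{-2}$ and $4\partial_\zeta^2-3\zeta^{-2}$. Their null solutions $\zeta^{-3/2},\zeta^{5/2}$ and $\zeta^{-1/2},\zeta^{3/2}$ are excluded by the norms. Formula (\ref{inv}), with both integrals taken from infinity, inverts them, and the Lipschitz estimate is unchanged. So the whole family converges. Moreover each $\Psi_n$ is real for real $\zeta$, since $\overline{\Psi_n(\bar\zeta)}$ solves the same problem.

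Write $\Psi=\int_0^\infty e^{-\zeta s}\hat\Psi(s)ds$. Inversion on the line $\re\zeta=K+1/s$ shows that $\hat\Psi_n$ is real and continuous for $s>0$, and that
\[
\hat\Psi=2(3/10)^{1/4}(\pi s)^{-1/2}\cos\theta+O(s^{1/4}e^{Ks}).
\]
With $*$ denoting convolution in $s$ and $n$, the equation reads
\begin{equation}
(1-(n-s)^2)^2\,\hat\Psi_n=\chi\,(\hat\Psi^{*5})_n.
\label{borel}
\end{equation}
Choose $s_0$ such that $\hat\Psi_{\pm1}>0$ on $(0,s_0)$, and let $\hat\Psi^0$ be the part of $\hat\Psi$ with $n=\pm1$ and $s<s_0$. Then (\ref{borel}) gives $\hat\Psi=\hat\Psi^0+\tilde m\hat\Psi^{*5}$, with $\tilde m_n(s)$ bounded and nonnegative. For large $K'$, $\hat\Psi$ is small in the convolution algebra $L^1(e^{-K's}ds)$. It is then the limit of the Picard iterates, so $\hat\Psi_n\ge0$ for all $n$. Repeated use of (\ref{borel}) now gives $\hat\Psi_{\pm1}>0$ on $(0,3/2)$, and hence $(\hat\Psi^{*5})_1>0$ on $(0,2)$. Therefore
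\[
C_*=\sum_n\int_0^2(1-\chi(s))\,(\hat\Psi^{*5})_n(s)\,(2-s)\,\hat\Psi_{2-n}(2-s)\,ds>0.
\]

Move the contour of $I$ to $\re\zeta=K+1$. There $\cR=O(1)$ and $V_y=O(|\zeta|^{-3/2})$, uniformly in $\nu$. Their limits have the transforms $-e^{i\pi/4}(1-\chi)\hat\Psi^{*5}$ and $-ise^{i\pi/4}\hat\Psi$. Dominated convergence and Laplace inversion at $s=2$ give $e^{2h}I\to-2\pi C_*$. A bounded real shift of $y$ adjusts the phase of this harmonic and preserves all the estimates on the real axis. $\square$

\medskip
We now assemble $N$ localized patterns. The $j$th occupies $(\xi_{2j-1},\xi_{2j})$ and has the roll phase $\theta_j$. With $X=(\xi_1,\dots,\xi_{2N},\theta_1,\dots,\theta_N)$, set
\begin{equation}
u_X=\sum_j\big[V(x-\xi_{2j-1},kx+\theta_j)+V(\xi_{2j}-x,-kx-\theta_j)-P(kx+\theta_j)\big].
\label{ansatz}
\end{equation}
The domain is the line or a ring of length $L$. On the ring the sum includes all periodic translates, with $\xi_{i+2N}=\xi_i+L$ and $\theta_{j+N}=\theta_j-kL$. The lengths of the patterns, the widths of the holes and the phases of the fronts are
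\begin{gather*}
\Delta_j=\xi_{2j}-\xi_{2j-1},\qquad d_j=\xi_{2j+1}-\xi_{2j},\\
\varphi_{2j-1}=-k\xi_{2j-1}-\theta_j,\qquad\varphi_{2j}=k\xi_{2j}+\theta_j.
\end{gather*}
There are $N-1$ holes on the line and $N$ on the ring. The interaction energy will be
\begin{equation}
W=\sum_j\big(p\Delta_j-\alpha_pe^{-\sigma\Delta_j}\big)-\beta\sum_i\cos2\varphi_i-\alpha_h\sum_je^{-\kappa d_j}\cos\Theta_j,
\label{W}
\end{equation}
where $\Theta_j=\varphi_{2j}+\varphi_{2j+1}+\omega d_j+\gamma$. The constants $\alpha_p\sim8\eta r^2$, $\alpha_h\sim16\eta r^2$ and $\gamma=o(1)$ depend only on $\nu$. The size of the forces is measured by
\[
\rho=|\mu-\mu_M|+e^{-\pi/\eta}+\sum e^{-\sigma\Delta_j}+\sum e^{-\kappa d_j}.
\]
Call $X$ \textit{admissible} if all $\Delta_j,d_j\le\Lambda$ and $\rho\le\Lambda^{-M}$. As $\Lambda$ varies, this covers distances from $C\nu^{-1}\log(1/\nu)$ to $e^{c/\nu}$.

Let $\mathcal T_X$ be the span of the derivatives $\partial_au_X$ with respect to $X$, and let $G_{ab}=\int\partial_au_X\partial_bu_X$ be the friction matrix. By (\ref{V}) and $\eta\Delta_j\to\infty$, we have $G=G_0^{1/2}(1+o(1))G_0^{1/2}$. Here $G_0$ is diagonal, with the entry $2\int R'^2=\eta r^2/2$ for each $\xi_i$ and $2r^2\Delta_j$ for $\theta_j$. Orthogonality and $\|\cdot\|$ refer to $L^2$.

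\medskip\noindent\textbf{Theorem 1.} \textit{For each $N$ there are $C_0$, $M$ and $\nu_0$ such that the following holds for $0<\nu<\nu_0$ and $\Lambda\ge1/\nu$.}

\textit{(a) Let $u(0)$ be within $\Lambda^{-C_0}$ in $H^2$ of an admissible profile (\ref{ansatz}). Then $u(t)=u_{X(t)}+v(t)$ with $v\perp\mathcal T_X$, and as long as $X(t)$ is admissible,
\begin{align}
\|v(t)\|&\le\rho^{2/3}+\|v(0)\|e^{-t/\Lambda^{C_0}},\label{attr}\\
|G\dot X+\nabla W(X)|&\le\rho^{9/8}+\Lambda^{C_0}\|v(0)\|^2e^{-2t/\Lambda^{C_0}}.\label{law}
\end{align}}

\textit{(b) There is a function $\widetilde W$, whose gradient and Hessian differ from those of $W$ by at most $\rho^{9/8}$, with the following property. For admissible $X$, a steady state $u_X+v$ with $v\perp\mathcal T_X$ and $\|v\|_{H^2}\le\Lambda^{-C_0}$ exists if and only if $\nabla\widetilde W(X)=0$. It is unique. Its numbers of unstable and neutral modes are the numbers of negative and zero eigenvalues of $\nabla^2\widetilde W(X)$.}

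\medskip\noindent\textit{Proof.} The exponents hidden in $\lesssim$ do not depend on $M$, so for large $M$ they are absorbed by a small power of $\rho$. All estimates hold in a unit neighbourhood of an admissible $X$, where $\rho$ changes by a bounded factor. Every derivative of $u_X$ is $\lesssim1$. By interpolation in $X$, a bound $\lesssim\rho^a$ on one of the quantities below implies the bound $\lesssim\rho^{a'}$ on its derivatives, for any $a'<a$.

\textit{Step 1: the energy.} Cut the domain at the midpoints between consecutive fronts. On the piece containing the front $U_i$, the difference $u_X-U_i$ is the sum of the tails of the other fronts. By (\ref{tails}), a tail is $\lesssim\rho^{1/2}$ beyond the adjacent midpoint and $\lesssim\rho^{3/4}$ beyond the next front. Between two neighbours the product of their tails is $\lesssim\rho^{3/4}$. The residual of $u_X$ consists of the residuals of the summands, of such products, and of distant tails. Hence
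\begin{equation}
F(u_X)\lesssim\rho^{3/4},\qquad F'(u_X)\partial_au_X\lesssim\rho^{2/3}\qquad\text{in }L^2\cap L^\infty.
\label{res}
\end{equation}
By (\ref{var}) and the trapezoidal rule, on any interval $J$,
\begin{equation}
\begin{split}
\int_J\cE(u+\tau)-\cE(u)={}&\big[b(u+\tfrac\tau2,\tau)\big]_{\partial J}\\
&+\tfrac12\int_J(F(u)+F(u+\tau))\tau+O\Big(\int_J|\tau|^3\Big).
\end{split}
\label{trap}
\end{equation}
Use this first to replace $u_X$ by $U_i$ on each piece. Use it again beyond the ends of the piece, to compare $U_i$ with its limiting states. In both cases the second line is $\lesssim\rho^{5/4}$. The bulk terms add up to $\sum\Phi(\varphi_i)+p\sum\Delta_j$, because $\Pi$ is odd.

At a midpoint write $u_X=u_0+\tau_1+\tau_2+\tau_3$. Here $u_0$ is $0$ or the roll, $\tau_1$ and $\tau_2$ are the tails of the left and right neighbours, and $\tau_3\lesssim\rho^{3/4}$. The boundary terms that contain $u_0$ cancel, and what remains is $\Omega(\tau_1,\tau_2)$ up to an error $\lesssim\rho^{5/4}$. The remainders in (\ref{tails}) are $\lesssim\rho^{7/10}$ there. So, up to an error $\lesssim\rho^{6/5}$, a pattern contributes
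\[
A_1^2e^{-\sigma\Delta_j}\,\Omega\big(e^{-\sigma x}Y(kx),e^{\sigma x}Y(-kx)\big)=-\alpha_pe^{-\sigma\Delta_j}.
\]
Since $\Omega(e^{ax},e^{a'x})=(a'-a)(2+a^2+a'^2)e^{(a+a')x}$, a hole contributes
\[
2\sqrt{\mu_M}\,\re\big(i\lambda A_0^2e^{-\lambda d_j-i(\varphi_{2j}+\varphi_{2j+1})}\big)=-\alpha_he^{-\kappa d_j}\cos\Theta_j.
\]
These identities define $\alpha_p$, $\alpha_h$ and $\gamma$, and give their stated values. With Lemma 2 and interpolation,
\begin{equation}
E(u_X)-W(X)-\mathrm{const}\lesssim\rho^{7/6}\quad\text{with two derivatives.}
\label{EW}
\end{equation}

\textit{Step 2: the spectral gap.} Let $Q(v)=\int(v''+v)^2+g'(u_X)v^2$. We claim that
\begin{equation}
Q(v)\ge\Lambda^{-C}\|v\|_{H^2}^2\qquad(v\perp\mathcal T_X).
\label{gap}
\end{equation}
Now cut the domain at the middle of each hole, and inside each pattern at the distance $1/\eta$ from its two fronts. This gives $2N$ front cells. Divide the rest of each pattern into interior cells of length between $1/\eta$ and $2/\eta$. On the cells of the $j$th pattern put $\psi=\partial_{\theta_j}u_X$, and write $\vec v=(v,v')$.

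Let $R$ stand for the envelope of the nearest front. At a cut inside a pattern, (\ref{V}) gives $|\vec\psi|\sim2R$ and
\[
b(\psi,v)=2(R_x/R)\,\vec\psi\cdot\vec v+o(\eta)|\vec\psi||\vec v|.
\]
So there is a symmetric matrix $\Gamma=2(R_x/R)\mathrm{Id}+o(\eta)$ for which $\Gamma\vec\psi\cdot\vec v=b(\psi,v)$ holds exactly. In the middle of a hole, where $\psi$ and its derivatives are $\lesssim\rho^{1/3}$, put $\Gamma=0$. Let $Q_J$ be the integral of $Q$ over the cell $J$, minus $[\Gamma\vec v\cdot\vec v]_{\partial J}$. Then $Q=\sum Q_J$, and (\ref{res}) gives
\begin{equation}
Q_J(\psi,v)\lesssim\rho^{1/3}\|v\|_{H^2(J)}.
\label{null}
\end{equation}

Suppose that $\vec v=0$ at the pattern end of a front cell, or that $\vec v\cdot\vec\psi=0$ at one end of an interior cell. Then, with $c>0$ independent of $\nu$,
\begin{equation}
Q_J(v)\ge c\|v\|_J^2,\qquad\|v\|_J^2=\int_J(v''+v)^2+\eta^2|\vec v|^2.
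\label{cell}
\end{equation}
If not, there is a sequence $\nu\to0$ with $\|v\|_J^2=\eta$ and $Q_J(v)\le o(\eta)$. Put $\theta=kx+\theta_j$ and $A=\frac12(v-iv')e^{-i\theta}$, so that
\[
v=2\re(Ae^{i\theta}),\qquad A_x=-\tfrac i2(v''+v)e^{-i\theta}+i(1-k)A.
\]
In the variable $\eta x$, measured from an end of the cell, $A$ is bounded in $H^1$. Let $A$ now denote a weak limit, and let primes denote derivatives in this variable. Bessel's inequality for the two modes $e^{\pm i\theta}$ bounds the lower limit of $\eta^{-1}\int(v''+v)^2dx$ from below by $8\int|A'|^2$. The term $\mu v^2$ is treated likewise, and the other terms converge to their averages over $\theta$. Hence
\[
0\ge\int4|A'|^2+\frac{q_+}{\eta^2}(\re A)^2+\frac{q_-}{\eta^2}(\im A)^2-\Big[4\frac{R'}R|A|^2\Big]_{\partial J}.
\]
For an interior cell the right side equals
\[
\int4R^2|(A/R)'|^2+\eta^{-2}(q_+-q_-)(\re A)^2.
\]
There $q_+-q_-=40R^2(R^2-\frac23r^2)>0$, and $\im A$ vanishes at one end. For a front cell the limiting domain is a half-line and $A$ vanishes at its end. The right side is then at least
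\[
\int4R_+^2|(\re A/R_+)'|^2+4R_-^2|(\im A/R_-)'|^2.
\]
In both cases $A=0$. But then $Q_J(v)\ge\int_J(v''+v)^2+\mu v^2-o(\eta)\ge c\eta$, a contradiction. This proves (\ref{cell}).

Now impose $3N$ conditions on $v$. Require $\vec v\parallel\vec\psi$ at the pattern end of each front cell, and $\vec v\cdot\vec\psi=0$ at the first cut of each pattern. Let $t_J$ be the value of $\vec v\cdot\vec\psi/|\vec\psi|^2$ at the pattern end of a front cell, or at the left end of an interior cell. By (\ref{null}) and (\ref{cell}),
\[
Q(v)\ge c\sum_J\|v-t_J\psi\|_J^2-\Lambda^C\rho^{1/3}\|v\|_{H^2}^2.
\]
In each pattern $t_J$ starts from zero, and its change across $J$ is $\lesssim\|v-t_J\psi\|_J$. The number of cells is $\lesssim1$. Therefore $\|v\|_{H^2}^2\lesssim Q(v)$ on a subspace of codimension at most $3N$. By (\ref{res}) this subspace meets $\mathcal T_X$ only at zero, so it is a complement of $\mathcal T_X$. Given $v\perp\mathcal T_X$, write $v=v_1+v_2$ with $v_1$ in the subspace and $v_2\in\mathcal T_X$. Then $\|v_2\|\le\|v_1\|$, and (\ref{res}) gives $Q(v)-Q(v_1)\lesssim\rho^{2/3}\|v_1\|^2$. This proves (\ref{gap}).

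\textit{Step 3: the motion.} Since $G^{-1}\lesssim1$, the implicit function theorem gives the decomposition $u=u_X+v$ while $\|v\|$ is below a fixed negative power of $\Lambda$. The energy decreases, so $u\lesssim1$ in $H^2$ and in $L^\infty$. Taking the scalar product of (\ref{SH}) with $\partial_au_X$ gives
\begin{equation}
G\dot X+\nabla_XE(u_X)\lesssim\|v\|\,|\dot X|+\rho^{2/3}\|v\|+\|v\|^2.
\label{mod}
\end{equation}
In particular $\dot X\lesssim\rho^{2/3}+\|v\|^2$. Taking the scalar product with $v$ gives
\[
\tfrac12\tfrac d{dt}\|v\|^2\le-Q(v)+\Lambda^C\big(\rho^{3/4}+\|v\|_{H^2}^2\big)\|v\|.
\]
By (\ref{gap}), for small $v$ this implies $\frac d{dt}\|v\|\le-2\epsilon\|v\|+\Lambda^C\rho^{3/4}$, where $\epsilon$ is a fixed negative power of $\Lambda$. Also $|\dot\rho|\le C|\dot X|\rho\le\epsilon\rho$. Hence $f=\|v\|-\epsilon^{-1}\Lambda^C\rho^{3/4}$ satisfies $\dot f\le-2\epsilon f$. This keeps $v$ small and proves (\ref{attr}). Then (\ref{mod}) and (\ref{EW}) give (\ref{law}).

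\textit{Step 4: the steady states.} By (\ref{res}), (\ref{gap}) and the contraction principle, there is a unique small $v(X)\perp\mathcal T_X$ with $F(u_X+v)\in\mathcal T_X$. It is $\lesssim\rho^{3/4}$ in $H^2$, and implicit differentiation shows that all its derivatives are $\lesssim1$. Put $\widetilde W=E(u_X+v(X))$. Then $\widetilde W-E(u_X)\lesssim\rho^{3/2}$, so interpolation and (\ref{EW}) give the stated estimate. In the coordinates $(X,v)$ the energy is uniformly convex in $v$, with its minimum at $v(X)$. Thus $E$ and $\widetilde W$ have the same critical points, indices and nullities. $\square$

\medskip
Let us apply the theorem to one localized pattern on the line. Since $\varphi_1+\varphi_2=k\Delta$,
\[
W=p\Delta-\alpha_pe^{-\sigma\Delta}-2\beta\cos(k\Delta)\cos(\varphi_2-\varphi_1).
\]
So $\Delta$ alone does not in general obey a closed equation. It does for even and for odd solutions, because the decomposition respects the symmetry and $\cos(\varphi_2-\varphi_1)=\pm1$. After the transient in (\ref{law}),
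\begin{equation}
\frac{\eta r^2}4(1+o(1))\frac{d\Delta}{dt}=-p-\sigma\alpha_pe^{-\sigma\Delta}\mp2k\beta\sin k\Delta+O(\rho^{9/8}).
\label{pattern}
\end{equation}
This has the three forces proposed in \cite{CF}. However, the exponential carries no factor $\Delta$, and the period in $\Delta$ is a whole wavelength.

The zeros of the right side give the familiar sequence of localized patterns. For each admissible $\Delta$, the intermediate value theorem provides a value of $\mu$ with an even steady state and one with an odd steady state. By Theorem 1(b), such a state is stable when $\pm2k^2\beta\cos k\Delta-\sigma^2\alpha_pe^{-\sigma\Delta}$ is positive and unstable when it is negative, up to a margin $O(\rho^{9/8})$. For long patterns the pinning range is $|p|<2k\beta$, that is, $|\mu-\mu_M|<\mu_*$ with
\[
\mu_*=\frac{4k\beta}{\langle P^2\rangle}\sim\frac{160\pi C_*}{9\nu}e^{-\pi/\eta}.
\]
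Outside this range, integrate $dt/d\Delta$ in (\ref{pattern}) over one wavelength. Each front has the mean speed
\begin{equation}
\bar c\sim\frac2\eta\sqrt{(\mu-\mu_M)^2-\mu_*^2},
\label{speed}
\end{equation}
provided $|\mu-\mu_M|-\mu_*\gg e^{-\sigma\Delta}+\rho^{9/8}/\nu$. The pattern grows for $\mu<\mu_M$ and shrinks for $\mu>\mu_M$. Square-root depinning was found formally and numerically in \cite{Burke}. Here it is proved for finite patterns, up to an exponentially small relative distance from the threshold.

\medskip
Holes behave differently. On a ring, one pattern leaves one hole of width $d=L-\Delta$, and $\Theta=kL+(\omega-k)d+\gamma$. For even and odd solutions, (\ref{law}) becomes
\begin{equation}
\begin{split}
\frac{\eta r^2}4(1+o(1))\,\dot d={}&p-\alpha_he^{-\kappa d}\big[\kappa\cos\Theta+(\omega-k)\sin\Theta\big]\\
&\pm2k\beta\sin k(L-d)+\sigma\alpha_pe^{-\sigma(L-d)}+O(\rho^{9/8}).
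\end{split}
\label{ring}
\end{equation}
In \cite{CF} the law for holes is obtained from the law for patterns by changing the sign of one constant. Equation (\ref{ring}) shows that the decay rate is also halved, since $\kappa\sim\sigma/2$. Moreover the force across the hole has no definite sign. It is reversed when the ring is lengthened by half a wavelength.

Finally, consider a steady hole in an infinite pattern. The wavenumber of the surrounding rolls is now a second parameter. On a roll $H=k\partial_ke-e$, and $\partial_k^2e\ne0$, so we may label the rolls by $H$. Add $|H|$ to $\rho$, and for $|\xi_i|\le\Lambda$ put
\[
u_X=V(\xi_1-x,-kx-\theta_1)+V(x-\xi_2,kx+\theta_2).
\]
Now $d=\xi_2-\xi_1$, $\varphi_1=k\xi_1+\theta_1$, $\varphi_2=-k\xi_2-\theta_2$ and $\Theta=\varphi_1+\varphi_2+\omega d+\gamma$. Let $x_*=\Lambda+\eta^{-3}$. By a hole we mean a steady state on the line that lies in the local stable manifold of the roll $H$ for $x\ge x_*$, and in its local unstable manifold for $x\le-x_*$.

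\medskip\noindent\textbf{Theorem 2.} \textit{The existence and uniqueness statement of Theorem 1(b) holds for holes, with norms taken on $[-x_*,x_*]$ and with $W$ replaced by
\begin{equation}
W_H=Hd+\sum_{i=1}^2\Big(\frac{p+H}k\varphi_i-\beta\cos2\varphi_i\Big)-\alpha_he^{-\kappa d}\cos\Theta.
\label{WH}
\end{equation}
The number of unstable modes of the hole in $L^2(\mathbb R)$ is the number of negative eigenvalues of $\nabla^2\widetilde W_H$.}

\medskip\noindent\textit{Proof.} We replace each half-line by a boundary energy. On the level $H$, the Poincar\'e map of the roll has derivatives $\lesssim1$, and by (\ref{floq}) its multipliers are positive and differ from $1$ by at least $c\eta$. The local stable manifold is therefore a cylinder of width $\Lambda^{-C}$, with all derivatives $\lesssim1$. Up to errors $\lesssim\rho$, its tangent planes along the roll are spanned by $P_\theta$ and $e^{-\sigma x}Y$. So it is a graph $(z,z')=(z_0(\vec u),z_1(\vec u))$ over an annulus.

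The manifold is Lagrangian, so $z_1du-z_0du'=dS$ for a function $S$ on the universal cover of the annulus. Since $H$ is constant on the graph, every curve with $\vec u$ in the annulus satisfies the Weierstrass identity
\begin{equation}
\cE(u)+H+\frac d{dx}S(\vec u)=\tfrac12\big(u''+u-z_0(\vec u)\big)^2.
\label{weier}
\end{equation}
By (\ref{var}) and reversibility, the holes are the critical points of
\[
E_H(u)=\int_{-x_*}^{x_*}\cE(u)+S\big(u(x_*),u'(x_*)\big)+S\big(u(-x_*),-u'(-x_*)\big).
\]

At $\pm x_*$ the profile $u_X$ differs from the roll $H$ by $\lesssim\rho^{3/4}$, with three derivatives. Hence (\ref{res}) holds for the first variation of $E_H$ in the dual of $H^2$. Along the Maxwell roll the right side of (\ref{weier}) is $\lesssim\rho^2$. To this accuracy, the value of $S$ at its point of phase $\vartheta$ is $\mathrm{const}-(p+H)\vartheta/k-\Pi(\vartheta)$. The term of $S$ linear in the tails cancels the boundary term of (\ref{trap}). The right front therefore contributes
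\[
\Phi(\varphi_2)-p\xi_2-\frac{p+H}k\theta_2=\Phi(\varphi_2)+H\xi_2+\frac{p+H}k\varphi_2
\]
plus a constant. The left front is its mirror image, and the interaction across the hole is unchanged. This gives (\ref{EW}) for $E_H$ and $W_H$.

In Step 2, the second variation acquires the term $(\Gamma+d^2S)\vec v\cdot\vec v$ at $x_*$, and its mirror image at $-x_*$. If $v_0$ is tangent to the stable manifold, then $d^2S\,\vec v_0\cdot\vec v=-b(v_0,v)$. So the new form annihilates $\vec\psi$ up to an error $\lesssim\rho^{1/3}$. On $v=e^{-\sigma x}Y$ it equals $(2\sigma+o(\eta))|\vec v|^2$. It is thus nonnegative up to that error. We have four conditions and four coordinates, so (\ref{gap}) and Step 4 hold as before.

It remains to compare the index of $E_H$ with the index on the line. The second variation of (\ref{weier}) along the hole gives
\[
\int_{x_*}^\infty(v''+v)^2+g'(u)v^2=d^2S\,\vec v\cdot\vec v\,\big|_{x_*}+\int_{x_*}^\infty(v''+v-dz_0\cdot\vec v)^2.
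\]
Hence the index on the line is at most that of $E_H$. Conversely, any data $\vec v(x_*)$ extend to a solution of $v''+v=dz_0\cdot\vec v$. This solution is tangent to the stable manifold and so is bounded. Cutting it off over a length $l$ makes the last integral $O(1/l)$. Letting $l\to\infty$, we see that the two indices are equal. $\square$

\medskip
For even holes $\varphi_1=\varphi_2=\varphi$, and for odd holes $\varphi_1=\varphi_2-\pi=\varphi$. Their critical point equations are
\begin{equation}
\begin{aligned}
H&=-\alpha_he^{-\kappa d}(\kappa\cos\Theta+\omega\sin\Theta)+O(\rho^{9/8}),\\
p&=-2k\beta\sin2\varphi+\alpha_he^{-\kappa d}\big(\kappa\cos\Theta+(\omega-k)\sin\Theta\big)+O(\rho^{9/8}).
\end{aligned}
\label{holes}
\end{equation}
By Brouwer's theorem they have a solution $(p,H)$ for every $\varphi$ and every $d$ between $C\nu^{-1}\log(1/\nu)$ and $e^{c/\nu}$. Symmetric holes therefore depend on two parameters. The Hessian of $W_H$ in $(d,\varphi_1,\varphi_2)$ is positive exactly when
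\begin{equation}
\cos2\varphi>0,\qquad2\beta\cos2\varphi\,(\cos\Theta-2\kappa\omega\sin\Theta)>\kappa^2\alpha_he^{-\kappa d}.
\label{stab}
\end{equation}
The fourth direction is the exact translation mode. So (\ref{stab}) decides spectral stability whenever the three eigenvalues exceed $C\rho^{9/8}$ in modulus.

Take $H=0$ and $\kappa d\le11\pi/(10\eta)$, so that the interaction dominates the error. Then (\ref{holes}) has solutions for every such $d$, and they split into two families with $\cos\Theta\sim\pm1$:
\[
p=-2k\beta\sin2\varphi\pm\frac{k\kappa}{|\lambda|}\alpha_he^{-\kappa d}+O(\rho^{9/8}),\qquad2\varphi=-\omega d+o(1)\pmod\pi.
\]
In the first family the rolls on the two sides are in phase. This is the inverted diagram described in \cite{Coullet,CF}. Its members are spectrally stable, for example, when $\kappa d\ge\pi/\eta$ and $\cos2\varphi\ge1/2$. In the second family the rolls are in antiphase, and every member is unstable because $\partial_d^2W_H\sim-\alpha_he^{-\kappa d}$. If instead $|H|\gg\rho^{9/8}$, the first equation of (\ref{holes}) forces $d\le\kappa^{-1}\log(2\alpha_h/|H|)$. On such a level the sequence of holes stops at a finite width.

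\medskip
In summary, near onset the fronts of the subcritical Swift-Hohenberg equation follow the gradient flow of (\ref{W}), and holes in an infinite pattern are governed by (\ref{WH}). The results hold for distances up to $e^{c/\nu}$, and a force is resolved only while it exceeds the error $\rho^{9/8}$. They do not describe the collision of fronts, and for holes in an infinite pattern the stability obtained is spectral. The constant $C_*$ is proved to be positive but is not evaluated.

\end{document}
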